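# Global nucleation barriers for nonconserved fields: from optimal droplets to cheaper shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonequilibrium nucleation theory (NNT) predicts nucleation barriers without detailed balance, on the premise that the transition proceeds through one slowly growing droplet. We remove this premise for scalar reaction–diffusion fields with multiplicative noise, by bounding the Freidlin–Wentzell action over all paths. The bounds depend on the ratio $M$ of the largest noise variance to its interfacial average. In two dimensions, with a quartic well, we prove that NNT is asymptotically exact whenever $M\le5/4$. This includes gene-drive dynamics with Fisher noise. Without a condition on the noise, NNT is only an upper bound. In every dimension $d\ge2$ it can overestimate the barrier by an arbitrarily large factor, even at infinite critical radius, because creating a hollow shell can be cheaper than growing a droplet. The factor is at most $M$, and it reaches order $M/\ln M$ in explicit models.

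---

The lifetime of a metastable phase, whether a supercooled magnet or a resident population facing an invader, is set by the cheapest fluctuation that destroys it. With detailed balance this cost is a free-energy difference, which classical nucleation theory evaluates on a critical droplet [1]. Otherwise one must minimize an action over entire histories of the field [2]. The route to the critical droplet then matters as much as the droplet itself.

Following work on conserved active fields [3], Chatzittofi, Ziethen, Nardini and Cates constructed NNT for a nonconserved scalar [4,5]. Lequin, Biroli and Scalliet treated vector order parameters [6]. Near coexistence, these theories expand about a single, weakly deformed interface, and they agree with numerical action minimization in the cases tested. Related sharp-interface actions had been derived for particle systems, for smooth interfaces with prescribed profile structure [7,8].

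None of these expansions excludes a cheaper path of a different kind. Such paths deserve attention because noise can create *pairs* of interfaces, at a cost of the same order as the barrier. This process is understood for additive noise [9,10]. Controlling general paths for the models of Ref. [7] was left open there.

In this Letter we bound the action over all paths, with no assumption on symmetry, topology, profile or speed. We consider, in $d\ge2$,

$$
\partial_t\phi=-\mu+\sqrt{2TD(\phi)}\,\xi,\qquad \mu=-\nabla^2\phi+qq'-\varepsilon\,q\,r, \tag{1}
$$

where $\xi$ is unit white noise. The double well $q(\phi)^2/2$ is tilted by the last term. The smooth function $q$ is positive exactly on $(0,1)$. Its only critical point is a nondegenerate maximum, and it is linear or quadratic for large $|\phi|$. The *quartic well* has $q\propto\phi(1-\phi)$. The functions $r(\phi)$ and $D(\phi)$ are smooth and bounded, with $0<D_{\min}\le D\le D_{\max}$.

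Define the tension, the interfacial average and the noise contrast by

$$
\sigma=\int_0^1q\,d\phi,\qquad \langle k\rangle=\frac1\sigma\int_0^1kq\,d\phi,\qquad M=\frac{D_{\max}}{\langle D\rangle}.
$$

We normalize $\langle r\rangle=d-1$. Then $\phi=0$ is metastable, and the leading-order critical radius is $R_c=1/\varepsilon$. The box is periodic with side $\Lambda R_c$, where $\Lambda$ is large and fixed.

The barrier $U$ is the infimum of

$$
\mathcal A=\int dt\int_{\bf x}\frac{(\partial_t\phi+\mu)^2}{4D(\phi)} \tag{2}
$$

over paths from $\phi\equiv0$ into the basin of $\phi\equiv1$. Paths are bounded, with $\partial_t\phi,\nabla^2\phi\in L^2$. Our statements concern this variational problem, which underlies the weak-noise rate $e^{-U/T}$. With $S_d$ the area of the unit sphere, the prediction of Ref. [4] is

$$
U_{\rm NNT}=\frac{S_d\,\sigma}{d\,\langle D\rangle}R_c^{d-1}. \tag{3}
$$

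**Theorem 1.** *As $\varepsilon\to0$, in every dimension,*

$$
M^{-1}-o(1)\le U/U_{\rm NNT}\le1+o(1). \tag{4}
$$

*For the quartic well in $d=2$, the lower bound improves to $\min\{1,5/(4M)\}-o(1)$. In particular,*

$$
U/U_{\rm NNT}\to1\qquad\text{if } M\le5/4. \tag{5}
$$

**Theorem 2.** *For every $d\ge2$ there are two families of models (1), each with $M\to\infty$, for which $\limsup_{\varepsilon\to0}U/U_{\rm NNT}$ is at most*

*(a) $CM^{-(d-1)/(d+1)}$, with the quartic well;*

*(b) $C(\ln M)/M$, even if paths are confined to $0\le\phi\le1$.*

*The constant $C$ depends only on $d$.*

Thus (5) needs a condition on the noise, and the lower bound in (4) is optimal up to a logarithm. The upper bound in (4) comes from the droplet path, whose action is estimated in Appendix A.

We begin with the lower bounds. Choose units in which $\sigma=\langle D\rangle=1$, and measure lengths in $R_c$ and times in $R_c^2$. Then $\mu=\mu_0-rq$, where $\mu_0=-\varepsilon\nabla^2\phi+qq'/\varepsilon$. Set $\Phi(\phi)=\int_0^\phi q$ and

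$$
E=\int_{\bf x}\Big(\frac\varepsilon2|\nabla\phi|^2+\frac{q^2}{2\varepsilon}\Big),\qquad V=\int_{\bf x}\Phi,\qquad L=E-\int_{\bf x}\int_0^\phi(r-\langle r\rangle)q .
$$

We have $\mu=\delta F/\delta\phi$ with $F=L-(d-1)V$. Because the zeros of $q$ are simple, any bounded $k$ satisfies

$$
\Big|\int_0^\phi(k-\langle k\rangle)\,q\Big|\le C\|k\|_\infty\,q(\phi)^2 . \tag{6}
$$

Hence $L=E(1+O(\varepsilon))$. At bounded $L$, a subsequence of fields converges to the indicator of a set $\Omega$, with volume $\lim V$ and perimeter at most $\lim L$ [11]. For large $\Lambda$, the Euclidean isoperimetric inequality applies to volumes up to that of the unit ball [12].

For any functional $W$ with $p=\delta W/\delta\phi$, completing the square in (2) gives the standard Hamilton–Jacobi inequality [2]

$$
\varepsilon^{d-1}\mathcal A\ge\Delta W+\int Q[p]\,dt,\qquad Q[p]=\frac1\varepsilon\int_{\bf x}p\,(\mu-Dp), \tag{7}
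$$

on any segment of the path. The choice $W=F/M$ makes $Q\ge0$. Every transition, continued by free relaxation, crosses $V=S_d/d$. There isoperimetry gives $F\ge S_d/d-o(1)$, which proves the lower bound in (4).

To obtain (5), take $d=2$, the quartic well and $D\le5/4$. We need a functional that equals $F$ on discs, yet charges at most $4/5$ per unit of extra interface. We build it from the isoperimetric ratio, whose improvement under curvature flow goes back to Gage [13]. Let

$$
R=\frac L{2\pi},\qquad y=\frac{4\pi V}{L^2},\qquad Z=\int_{\bf x}\int_0^\phi(D-1)q .
$$

For constants $\alpha,\beta$, put $a=\alpha-\beta y/2$, $\gamma=a+\beta$ and $c=\gamma-R$, and define

$$
W_{\alpha,\beta}=L\Big(\alpha+\frac{\beta y}2\Big)-V-\frac{2ac}RZ,\qquad
W=\max\Big\{W_{0.71,\,0.58},\;W_{0.722,\,0.52},\;\tfrac45F\Big\}. \tag{8}
$$

By (6), $Z=O(\varepsilon L)$. Its derivative is nevertheless of order one, and it accounts for the profile distortion identified in Ref. [4].

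Fix a small $\eta>0$. We claim that, for small $\varepsilon$, the derivative $p$ of any branch attaining the maximum in (8) obeys

$$
Q[(1-\eta)p]\ge0\qquad\text{whenever }\eta\le R\le1-\eta,\ V\le\pi. \tag{9}
$$

Assume this for the moment. By isoperimetry, every transition reaches $R=1-\eta$ before it reaches $V=\pi$. Apply (7) to $(1-\eta)W$, from the last preceding visit to $R=\eta$ until that time. Initially $W\le2\pi\eta+o(1)$. At the end, since $y\le1+o(1)$,

$$
W\ge2\pi(0.71-0.21y)-O(\eta)-o(1)\ge\pi-O(\eta)-o(1).
$$

As $\varepsilon U_{\rm NNT}=\pi$, this proves (5). If $M>5/4$, replace $D$ by $D+\tau(D_{\max}-D)$, with $\tau$ chosen to make the contrast $5/4$. This only lowers the action, and it gives the bound $5/(4M)$.

We now prove (9). The branch $\frac45F$ satisfies it because $D\le5/4$. Suppose it fails for another branch, along fields with $\varepsilon\to0$. We may take these fields smooth, and we pass to subsequences freely. Comparing the branches shows that the limiting $y$ lies in $[0.4,1]$ for the first branch and in $[0.3,0.4]$ for the second. Therefore $0.42\le a\le0.644$, $\gamma\ge1$ and $c>0$ in the limit.

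Define a field $\omega$ by

$$
R(\mu+q)=q\,[1+2c(D-1)]+\omega .
$$

Differentiating (8) gives $Rp=cq+a\omega$, up to terms $O(\varepsilon)(|q|+|\omega|)$. Up to the corresponding negligible terms,

$$
R^2p(\mu-Dp)=[c(1-\gamma)+c^2(D-1)]\,q^2+Bq\omega+a(1-aD)\,\omega^2, \tag{10}
$$

where $B=c(1-a)+a(1-\gamma)$. Moreover,

$$
Q[(1-\eta)p]=(1-\eta)\Big(Q[p]+\frac\eta\varepsilon\int_{\bf x}Dp^2\Big). \tag{11}
$$

Failure of (9) thus implies $Q[p]<0$. Since $aD<0.81$, Eq. (10) then bounds $\int_{\bf x}\omega^2/\varepsilon$, and hence $\int_{\bf x}\mu_0^2/\varepsilon$.

This bound forces the interfaces to converge to a generalized curve $\Gamma$ of length $L$, with integer multiplicity and square-integrable curvature $\boldsymbol\kappa$ [14]. Write $\langle\!\langle Y\rangle\!\rangle=\lim(\varepsilon L)^{-1}\int_{\bf x}Y$, and let ${\bf n}$ be a unit vector with $\nabla\phi=-|\nabla\phi|{\bf n}$. Appendix B shows that, for smooth $\chi({\bf x})$ and ${\bf X}({\bf x})$ and bounded continuous $k(\phi)$,

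$$
\langle\!\langle\chi kq^2\rangle\!\rangle=\frac{\langle k\rangle}L\int_\Gamma\chi,\quad
\langle\!\langle kq^2\,{\bf X}\!\cdot\!{\bf n}\rangle\!\rangle=\frac{\langle k\rangle}L\int_\Omega\nabla\!\cdot\!{\bf X},\quad
\langle\!\langle q\mu_0\,{\bf X}\!\cdot\!{\bf n}\rangle\!\rangle=\frac1L\int_\Gamma\boldsymbol\kappa\cdot{\bf X}. \tag{12}
$$

Consider test vectors ${\bf u}=u_0{\bf n}+{\bf X}$, with $u_0$ constant and $\|{\bf u}\|^2=\langle\!\langle q^2|{\bf u}|^2\rangle\!\rangle$. Set

$$
H=\langle\!\langle q(\omega+q)\rangle\!\rangle,\qquad m=\sup_{\|{\bf u}\|\le1}\langle\!\langle q(\omega+q)\,{\bf n}\cdot{\bf u}\rangle\!\rangle .
$$

Taking ${\bf u}=\pm{\bf n}$ gives $m\ge|H|$. The field $\omega+q$ differs from $R\mu_0$ by a term $kq$ with $\langle k\rangle=0$. Taking ${\bf u}={\bf X}$ and using (12) therefore gives $m^2\ge L\int_\Gamma\kappa^2/4\pi^2$.

Convexity in $D\in[0,5/4]$, together with $\langle D\rangle=1$, implies

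$$
\Big\langle\frac1{a(1-aD)}\Big\rangle\le\frac1A,\qquad A=a(1-a)-\ell,\qquad \ell=\frac{a^3}{4-a}.
$$

Now average the pointwise inequality

$$
a(1-aD)\,\omega^2\ge2Aq\omega\,{\bf n}\cdot({\bf u}-{\bf n})-\frac{A^2q^2|{\bf u}-{\bf n}|^2}{a(1-aD)}
$$

using (12), and optimize over ${\bf u}$. Inserting the result in (10) yields

$$
\lim\frac{R^2Q[p]}L\ge G:=c(1-\gamma)+B(H-1)+A(m^2-2H+1). \tag{13}
$$

Appendix C shows that only two geometries can occur.

(I) $\Gamma$ is a simple closed curve of multiplicity one, it bounds $\Omega$, and $m^2\ge3-2y$. Let ${\bf X}$ approximate its outward normal. Then (12) gives $\|{\bf n}-{\bf X}\|\to0$ and $H=(R/L)\int_\Gamma\kappa=1$. Hence

$$
G\ge C_0:=2A(1-y)-\gamma(\gamma-1).
$$

(II) $m\ge m_1:=1.65$. Since $G$ is affine in $H$, it suffices to consider $H=\pm m$. There

$$
G=(aH+\beta-R)\,[(1-a)H-\beta]-\ell(H-1)^2 .
$$

This quadratic is convex, and nonpositive at $H=1$. It is therefore nonnegative for all $|H|\ge m_1$ if it is so at $\pm m_1$. Because $(1-a)m_1>\beta$ and $0<R<1$, its values at these two points are at least

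$$
C_+=(am_1+\beta-1)[(1-a)m_1-\beta]-\ell(m_1-1)^2,
$$
$$
C_-=(am_1-\beta)[(1-a)m_1+\beta]-\ell(m_1+1)^2 .
$$

On each branch $C_\pm$ are concave in $y$, since $\ell(a)$ is convex. So is $C_0$: its second derivative is $\frac12\beta^2(1-y)A''+2\beta A'-\frac12\beta^2$, with $A''<0$ and $A'<0.01$. Only the endpoints remain to be checked. Direct substitution gives, rounding down:

| $\beta$ | $y$ | $a$ | $C_0$ | $C_+$ | $C_-$ |
|---|---|---|---|---|---|
| 0.58 | 1 | 0.420 | 0 | 0.094 | 0.028 |
| 0.58 | 0.4 | 0.594 | 0.011 | 0.024 | 0.067 |
| 0.52 | 0.4 | 0.618 | 0.042 | 0.030 | 0.084 |
| 0.52 | 0.3 | 0.644 | 0.018 | 0.005 | 0.041 |

Thus $G\ge0$. By (11), failure of (9) now requires $\langle\!\langle p^2\rangle\!\rangle=0$. That would give $H=(R-\beta)/a\in(-1.4,1)$ and $m=|H|$, contradicting both (I) and (II). This completes the proof of Theorem 1.

We turn to Theorem 2 and return to the units of (1), taking $r=d-1$. The tension $\sigma/\langle D\rangle$ in (3) is the price of *stretching* an interface slowly. We shall *create* interface more cheaply, using values of $\phi$ at which the noise is strong.

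Call $\partial_t\psi+\mu[\psi]$ the residual of a trial field $\psi$. By the comparison principle, a field that starts above $\psi$ stays above it when forced by the positive part of this residual. So only that part need be paid for.

We also use the noiseless sharp-interface limit. Fronts move with normal velocity $(d-1)/R_c$ minus their total curvature, and this holds globally in time [15]. Suppose a field $\phi\ge0$ exceeds $1-o(1)$ on a ball or spherical shell whose radii are fixed multiples of $R_c$, with outer radius above $R_c$. It then lies in the basin of $\phi\equiv1$ for small $\varepsilon$.

Let $P$ be the flat profile, $P'=q(P)$. In both examples $1-P(z)\le Ce^{-z}$. Put $x=|{\bf x}|-2R_c$, and let $\varrho(x)\ge0$ be smooth, with $|\varrho'|\le1$ and $\varrho=|x|$ for $|x|\ge1$. Costs below are per unit area of the sphere $x=0$, in the limit $\varepsilon\to0$. Tails are cut off near $|x|=R_c$ at exponentially small cost.

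A thin shell $\psi=P(X(t)-\varrho)$ is cheap to widen. Its residual is

$$
q(\psi)\Big[\dot X+\varrho''+q'(\psi)(1-\varrho'^2)+O(\varepsilon)\Big].
$$

The two middle terms live on $|x|\le1$, where $q=O(e^{-X})$. Choose $\dot X=e^{-X}+\varepsilon$, so that the squared residual has $x$-integral at most $C\dot X^2$. Going from $X=w$ to $X=\eta R_c$ then costs at most $C(e^{-w}+\eta)/D_{\min}$. Since $\eta$ is arbitrary,

$$
\text{from }\phi\ge P(w-\varrho),\text{ the transition costs at most }Ce^{-w}/D_{\min}. \tag{14}
$$

For part (a), let $q=\phi(1-\phi)$. Take $D$ nondecreasing, equal to $1$ for $\phi\le1$ and to $M$ for $\phi\ge2$. Set $b=M^{1/(d+1)}$, and choose a maximal $b$-separated set of points ${\bf x}_i$ on the sphere. There are at most $Cb^{1-d}$ of them per unit area.

Let $\Psi(s)$ vanish for $s\le0$, equal $Ns^2$ until it reaches $2$, and then rise smoothly to the constant $3$ by $s=1$. Consider $\psi_i=\Psi(t-|{\bf x}-{\bf x}_i|)$ for $d\le t\le4b$. Creating each initial seed costs $O(1)$.

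Where $0<\psi_i\le2$, the residual is at most $4\sqrt{2N}-2N+C$, which is negative for a large fixed $N$. Where $\psi_i>2$, the residual is bounded and the forced field has $D=M$. Growing each seed therefore costs at most $Cb^{d+1}/M=O(1)$.

At the end, $\phi\ge3$ on $|x|\le2b$. Switching on the tails of $P(b-\varrho)$ over unit time costs $O(e^{-b})$, and (14) finishes the transition. The total is at most $Cb^{1-d}$, whereas $\sigma/\langle D\rangle=1/6$. This proves (a).

For part (b), fix a small $\delta$. Take $q$ concave, with $q'\le2/\delta$ and $q=1-\phi$ for $\phi\ge\delta$. Let $D$ decrease from $1$ on $\phi\le2\delta$ to $\delta$ on $\phi\ge3\delta$. Then $\sigma\to1/2$, and both $M$ and $\sigma/\langle D\rangle$ are of order $1/\delta$. Fix $P(0)=\delta$, so that $P(z)=1-(1-\delta)e^{-z}$ for $z\ge0$.

Set $w=\ln(1/\delta)$. For $\delta\le t\le w$, define $\nu=(1-e^{-t})^{-1}$, $X=w+\ln\nu$, $v=\nu^{-1}e^{\nu(\varrho-X)}$, and

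$$
\psi=\begin{cases}1-(1-\delta)(e^{-t}+v),&\varrho\le X,\\ P(X-\varrho),&\varrho\ge X.\end{cases} \tag{15}
$$

The two pieces match in value and slope. They describe a low plateau that rises toward $\phi=1$ while its edges recede only logarithmically.

First we create $\psi_0=\psi|_{t=\delta}$ by linear interpolation over a time $\delta^2$. Since $\psi_0\le2\delta$, we have $D=1$ throughout. Moreover $|\psi_0''|\le C\psi_0/\delta^2$ and $|qq'|\le4\phi/\delta^2$. The residual is thus $O(\psi_0/\delta^2)$, and the cost is at most $C\delta^{-2}\int\psi_0^2\,dx\le Cw$.

Next we follow (15). Curvature and tilt contribute $O(\varepsilon)$ for a finite time, so they can be dropped. For $\varrho\ge X$ the residual is $\dot Xq\le0$. For $\varrho\le X$ it is $-(1-\delta)(v_t-v_{xx}+v)$. Using $\dot\nu=-\nu(\nu-1)$,

$$
v_t/v=\nu^2-1+\dot\nu(\varrho-X)\ge\nu^2-1,\qquad v_{xx}/v\le\nu^2+\nu\varrho''.
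$$

The positive residual is therefore at most $Ce^{-w}$ and is confined to $|x|\le1$. It costs at most $Cwe^{-2w}/\delta$.

At $t=w$ we have $\psi\ge P(w-\ln2-\varrho)$, so (14) completes the transition at cost $O(1)$. Capping the forcing by a large multiple of $1-\phi$ keeps $0\le\phi\le1$, while $\psi$ remains a subsolution. The total cost is $O(\ln(1/\delta))$, against order $1/\delta$ for NNT. This proves (b). The path is spherically symmetric, so the stability of capillary waves [5] does not rule it out.

We now apply Theorem 1 to the gene-drive model [16] studied in Ref. [4], in $d=2$. Here $\mu=s\phi(\phi-1)(\phi-\phi_s)-K\nabla^2\phi$ with $\phi_s=(2s-1)/s$. After rescaling, this is the quartic case of (1) with $\varepsilon=(2-3s)/s$. We extend $D$ positively outside $[0,1]$, increasing its maximum by an arbitrarily small amount at most. The droplet path stays in $[0,1]$, so the conclusions hold for paths confined there.

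Fisher noise, $D=\phi(1-\phi)+D_0$, has $\langle D\rangle=\frac15+D_0$ and $D_{\max}=\frac14+D_0$. Thus $M<5/4$ for every $D_0>0$, and the global minimum of the action is

$$
U=\frac{5\pi K}{9(1+5D_0)(2-3s)}\,[1+o(1)],\qquad s\uparrow\tfrac23 .
$$

Schlögl noise, $D=s\phi(\phi+1)(\phi+\phi_s)+D_0$, has $M=(2+D_0)/(\frac35+D_0)<10/3$ at coexistence. Its barrier lies asymptotically between $\frac38U_{\rm NNT}$ and $U_{\rm NNT}$.

In conclusion, the droplet barrier of Ref. [4] is the true barrier over an explicit range of nonequilibrium models, but not in general. Front speed, tension and mobility cannot by themselves determine $U$: in example (a) all three coincide with those of equilibrium Model A.

We do not claim that $5/4$ is the optimal threshold. Exactness in $d=3$ remains open. So does exactness for Active Model A, which the substitution $e^{-\lambda\phi}$ turns into a reaction–diffusion model with a nonquartic well and unbounded $D$. For such models, it would be useful to start numerical action minimization from shells as well as from droplets.

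## End Matter

*Appendix A: The droplet path.* We use a profile corrector, as in Refs. [5,7], in the units of (1). Put

$$
h=(d-1)(R^{-1}-\varepsilon),\qquad \dot R=(h^2+\eta^2\varepsilon^2)^{1/2},\qquad Y=\dot R+h .
$$

Let $R$ grow from a large constant to $(1+\eta)R_c$. Take $\phi=P(z+\chi)$ with $z=R-|{\bf x}|$, cut off near $|z|=R/2$. Here $\chi|_{z=0}=0$ and

$$
\partial_z\chi=\frac1{q(P)^2}\int_0^{P(z)}\Big[Y\Big(1-\frac D{\langle D\rangle}\Big)+\varepsilon(\langle r\rangle-r)\Big]q\,d\phi .
$$

By (6), $\partial_z\chi=O(1/R)$. The residual is

$$
q\Big[\dot R+\frac{d-1}R-\varepsilon r-\partial_z^2\chi-2q'\partial_z\chi\Big]=\frac{qYD}{\langle D\rangle},
$$

up to $O(q(1+|z|)/R^2)$. Since $Y^2\le4\dot R^2$ and $\dot R\le|h|+\eta\varepsilon$,

$$
\mathcal A\le\frac{S_d\sigma}{\langle D\rangle}\int R^{d-1}(|h|+\eta\varepsilon)\,[1+O_\eta(R^{-1})]\,dR=U_{\rm NNT}[1+O(\eta)+o(1)].
$$

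The initial droplet costs $O(1)$, and the final one lies in the stable basin. Letting $\eta\to0$ gives the upper bound in (4).

*Appendix B: Limiting interfaces.* We use the following theorem of Röger and Schätzle [14], for the quartic well in $d=2$. If $E$ and $\int\mu_0^2/\varepsilon$ are bounded, then along a subsequence:

- $\varepsilon|\nabla\phi|^2-q^2/\varepsilon\to0$ in $L^1$;
- the energy density, together with the directions of the level lines, converges to an integral varifold $\Gamma$;
- $\int_\Gamma\nabla_\Gamma\!\cdot{\bf X}=\int_\Gamma\boldsymbol\kappa\cdot{\bf X}$ for some $\boldsymbol\kappa\in L^2(\Gamma)$.

Integrals over $\Gamma$ include multiplicity.

To derive (12), let $g=q^{-1}\int_0^\phi(k-\langle k\rangle)q$. By (6), $|g|\le C|q|$ and $g'$ is bounded. Hence $\int\chi g\mu_0=O(\varepsilon)$. Integrating by parts, and using the first property above,

$$
\int\chi g\mu_0=\frac1\varepsilon\int\chi\,(g'q^2+gqq')+o(1)=\frac1\varepsilon\int\chi\,(k-\langle k\rangle)q^2+o(1).
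$$

This proves the first identity. It also shows that values outside $[0,1]$ carry no energy in the limit, so $\int(q-\varepsilon|\nabla\phi|)^2/\varepsilon\to0$.

We may therefore replace $q{\bf n}/\varepsilon$ by $-\nabla\phi$ in the other two identities. The second follows on integrating $-{\bf X}\cdot\nabla\int_0^\phi kq$ by parts. For the third, use the stress tensor

$$
\mathsf T=\Big(\frac\varepsilon2|\nabla\phi|^2+\frac{q^2}{2\varepsilon}\Big)\mathsf I-\varepsilon\nabla\phi\otimes\nabla\phi .
$$

It obeys $\nabla\cdot\mathsf T=\mu_0\nabla\phi$, and it converges to the tangential projector on $\Gamma$.

We also need a parity property: *the phase changes across every $C^1$ arc of multiplicity one.* Take a rectangle in which $\Gamma$ is a graph of slope at most $1/4$ over an interval $I$. Let $e_j(x_1)=\int\chi\,\varepsilon(\partial_j\phi)^2dx_2$, where the cutoff $\chi(x_2)$ equals one on a strip containing the arc. Varifold convergence gives $\int_Ie_1\le|I|/16+o(1)$.

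Next, $\int\chi\mathsf T_{11}dx_2=e_2+o(1)$ in $L^1(I)$. The left side is bounded in $W^{1,1}(I)$, because $\mathsf T$ and $\mu_0\nabla\phi$ are bounded in $L^1$. Thus $e_2$ converges strongly in $L^1$. Its limit is the cosine of the slope angle, which is at most one.

Suppose $\phi\to0$ on both sides of the arc; the case $\phi\to1$ is symmetric. Choose $\phi_*\in(0,1)$ with $\Phi(\phi_*)=3/4$, and let $I'\subset I$ label the vertical lines on which $\phi$ reaches $\phi_*$ within the strip. Outside a set of vanishing measure, the variation of $\Phi(\phi)$ on such a line is at least $3/2-o(1)$. It is also at most $e_2+e_1/2+o(1)$.

Hence $|I'|\le\int_Ie_1+o(1)$, and these lines carry energy at most $|I|/8+o(1)$. But by (12), the region $\phi\ge\phi_*$ carries at least $|I|/4-o(1)$. This contradiction proves the property.

*Appendix C: The two geometries.* Since $L<2\pi<\Lambda$, the support of $\Gamma$ fits inside one period cell, and we may work in the plane. We use three standard facts about integral varifolds [17]. The curvature is normal almost everywhere. At each point of the support, a tangent cone consists of $2\Theta\ge2$ balanced rays, counted with multiplicity. Where $\Theta=1$, or where $\Gamma$ is close to a line of multiplicity one at small scale, it is a $C^1$ arc.

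A point with $\Theta=3/2$ would be surrounded by an annulus crossed by exactly three arcs of multiplicity one. Parity excludes this.

Suppose that $\Theta\ge2$ at some point. We adapt the monotonicity method for elastic varifolds; sharp bounds of this type are known for immersed curves [18]. Rescale so that $L=\int_\Gamma\kappa^2$. With $\rho$ the distance from the point, take ${\bf X}=f(\rho){\bf e}_\rho$, where $f=\frac12(3\sqrt3-\rho)_+$. Cutting off the singularity at $\rho=0$ gives

$$
\int_\Gamma\boldsymbol\kappa\cdot{\bf X}=2\Theta f(0)+\int_\Gamma\Big(f'\cos^2\vartheta+\frac f\rho\sin^2\vartheta\Big),
$$

where $\vartheta$ is the angle between the tangent and ${\bf e}_\rho$. Since $\kappa^2\ge2\boldsymbol\kappa\cdot{\bf X}-f^2\sin^2\vartheta$,

$$
\int_\Gamma(\kappa^2+1)\ge6\sqrt3\,\Theta+\int_\Gamma\Big[(1+2f')\cos^2\vartheta+\Big(1+\frac{2f}\rho-f^2\Big)\sin^2\vartheta\Big].
$$

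Both coefficients are nonnegative. Indeed $f'\ge-1/2$, and where $f>0$,

$$
\rho(1-f^2)+2f=(f-\sqrt3)^2(2f+\sqrt3).
$$

Therefore the scale-invariant product obeys $L\int_\Gamma\kappa^2\ge27\Theta^2\ge108$. This gives $m\ge\sqrt{108}/2\pi>1.65$, which is case (II).

Otherwise $\Theta=1$ everywhere, and $\Gamma$ is a disjoint union of simple closed $W^{2,2}$ curves. Two or more curves give $\int_\Gamma|\kappa|\ge4\pi$. Then $m\ge2$, which is again case (II).

A single curve bounds $\Omega$, by parity and because $V\le\pi$. Scale its length to $2\pi$ and, in the manner of Hurwitz, expand its unit tangent as $e^{is}\sum_jw_je^{ijs}$. Closure gives $w_{-1}=0$, and

$$
\sum_j|w_j|^2=1,\qquad y=\sum_{j\ne-1}\frac{|w_j|^2}{j+1},\qquad \frac1{2\pi}\int_\Gamma\kappa^2=1+\sum_jj^2|w_j|^2 .
$$

Every integer $j\ne-1$ satisfies $j/(j+1)\le j^2/2$. Hence $m^2\ge3-2y$, which is case (I).
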